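\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Pre}{\mathcal P}
\newcommand{\Gr}{\mathsf G}
\newcommand{\st}{\mathsf s}
\newcommand{\qq}{\mathsf q}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\vv}{\mathfrak v}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf Backward uniqueness through shocks and pre-shocks for the Euler equations in several space dimensions}
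\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shocks absorb characteristics, and they are the standard example of an evolution that forgets its past. We prove that this loss of information does not occur for the full Euler equations in dimension $d\ge2$, when the shock runs into isentropic and irrotational gas and its strength varies along the front. The entropy and vorticity left behind the shock determine the shock surface and the sound waves that it has absorbed. No symmetry or smallness is assumed. The condition needed for the backward estimate turns out to be exactly Majda's uniform stability condition, so every shock of an ideal gas satisfies it. The argument also crosses the pre-shock: if a regular shock development is localized and gains strength, then its state at one later time determines the initial data. For any regular shock development, the only information that can be lost is a function which is constant along level sets of the entropy. Backward uniqueness fails for planar shocks, and it fails in every dimension for the potential flow model, which produces no entropy.
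\end{abstract}

\tableofcontents

\section{Introduction}

We ask whether the state of a gas, at a time after a shock has developed, determines the flow that produced it. The question has two parts:
\begin{itemize}
\item the \emph{recovery} problem, in which the history of the shock is read from the entropy and vorticity in its wake;
\item the \emph{backward uniqueness} problem, in which this record is used to follow the solution into the past, first across the shock and then across the pre-shock.
\end{itemize}

\subsection{The compressible Euler equations}
Let $d\ge 2$. The state $U=(\rho,u,S)$ consists of the density, velocity and specific entropy, and solves
\begin{equation}\label{euler}
\p_t\rho+\div(\rho u)=0,\qquad \p_t(\rho u)+\div(\rho u\otimes u+pI)=0,\qquad \p_tE+\div((E+p)u)=0,
\end{equation}
with $E=\frac12\rho|u|^2+\rho e(\rho,S)$ and $e$ smooth. The pressure, temperature, enthalpy, sound speed and Gr\"uneisen coefficient are
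\[
p=\rho^2e_\rho,\qquad \theta=e_S,\qquad h=e+p/\rho,\qquad c^2=p_\rho,\qquad \Gr=\rho\theta_\rho/\theta .
\]
We assume that $\theta>0$, $c^2>0$, $\Gr\ge0$ and $p_{\rho\rho}\ge0$. The ideal gas $p=\frac1\gamma\rho^\gamma e^S$, $\gamma>1$, satisfies these conditions, with $\Gr=\gamma-1$.

We often take $(h,S)$ as thermodynamic variables. Then $dh=\theta\,dS+dp/\rho$ and $\p_h\theta=\Gr\theta/c^2$. Write $D=\p_t+u\cdot\nabla$, and identify $D$ with the spacetime vector $(1,u)$. Lipschitz solutions of \eqref{euler} satisfy
\begin{equation}\label{smooth}
Dh+c^2\div u=0,\qquad Du+\nabla h=\theta\nabla S,\qquad DS=0 .
\end{equation}
Spacetime points are denoted by $z=(t,x)$. The symbols $\p$ and $\Div$ refer to spacetime, while $\nabla$ and $\div$ refer to space.

\subsection{Prior results on shock development and irreversibility}
Forward in time, Majda \cite{Ma1,Ma2} proved the stability and short-time existence of multidimensional shock fronts. The development of a shock from smooth data was treated by Lebaud \cite{Le} for the $p$-system and by Yin \cite{Yi} in spherical symmetry. Christodoulou \cite{Ch} solved the problem without symmetry for the restricted model, which ignores the production of entropy and vorticity. Buckmaster, Drivas, Shkoller and Vicol \cite{BDSV} solved it for the full system in azimuthal symmetry. They showed that the shock leaves behind a wake of entropy, bounded by a weak contact discontinuity. The classical solution near the pre-shock set is described without symmetry in \cite{AS1,AS2,SV}.

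Backward in time, the known picture is one of non-uniqueness. For homogeneous convex scalar laws and Hamilton--Jacobi equations, the data which lead to a given profile have been characterized \cite{CP,EZ}, and a shock in the profile makes this set infinite dimensional. An exception, with a flux that depends on $x$, is given in \cite{CPS}. We know of no earlier backward uniqueness theorem for shock solutions of the Euler equations.

Several of our tools are classical. The Clebsch potential $\beta$ with $D\beta=\theta$, called the \emph{thermasy}, appears in the variational principles of Herivel and Eckart \cite{He,Ec}. The relation between the entropy jump and the vorticity or circulation behind a shock is well known \cite{Ha,Go,AK,Ch}, and we claim no novelty for Lemma~\ref{lem:clebsch}. Energy estimates for wave equations with oblique conditions on a shock go back at least to \cite{MT}. We use the transversality of sound and particle paths to avoid a loss of derivatives, as is done in \cite{BDSV}. At the pre-shock we use the relative energy of Dafermos \cite{Da} with a one-sided gradient bound, as in \cite{FK}. What is new is the observation that the thermasy supplies the boundary conditions missing from the backward problem, and the proof that these conditions give uniqueness.

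\subsection{Statement of the main results}
Precise statements are given in Theorems~\ref{thm:front} and~\ref{thm:dev}, Corollary~\ref{cor:nascent} and Proposition~\ref{prop:fail}.

\begin{theorem}[Main result, abbreviated version]\label{thm:soft}
Let $d\ge2$. Consider regular shock solutions of \eqref{euler} in which the gas entering the shock is isentropic and irrotational, and the shock satisfies Majda's uniform stability condition. For an ideal gas the last condition always holds.
\begin{itemize}
\item Near a point of the front where the entropy jump has nonzero tangential gradient, the state at one time determines the solution in the past. The same holds at a critical point under an explicit second order condition. If one of the two conditions holds at every point of the shock, the final state determines the whole solution.
\item If the shock develops from a pre-shock, is localized, and gains strength, then the state at a time $T$ after the pre-shock determines the initial data.
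\item For any shock development, the solution is determined by its state and its thermasy at time $T$. The state determines the thermasy up to a function which is constant along regular level sets of the entropy.
\end{itemize}
Backward uniqueness fails for planar shocks. It also fails if the gas ahead of the shock is arbitrary, and it fails for the potential flow model.
\end{theorem}

\begin{remark}[Entropy production and information]
The restricted model discards the entropy and vorticity created by the shock, which are of third order in its strength. Theorem~\ref{thm:soft} shows that these small terms carry the information that the restricted model loses. The mechanism is invisible in planar and radial symmetry, where no vorticity is created.
\end{remark}

\begin{remark}[Scope]
These are uniqueness theorems. The first item applies to shock fronts of the kind constructed by Majda, and its hypothesis is open and is satisfied by the example in Section~\ref{sec:example}. The other two items concern the class in Definition~\ref{def:dev}, which is modelled on the structure found in \cite{BDSV,Ch}. We do not prove that non-symmetric developments in this class exist, and we know of no published proof for the full Euler system. We also do not prove existence for the backward problem.
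\end{remark}

\section{Jump conditions and uniform stability}

\subsection{The Rankine--Hugoniot conditions}
Let $\Sh$ be a spacetime hypersurface with spatial unit normal $n$ and normal speed $\sigma$. The side into which $n$ points is \emph{ahead} of $\Sh$ and is marked $+$. The other side is \emph{behind} $\Sh$ and is marked $-$. Put $v_\pm=\sigma-u_\pm\cdot n$, and write $[f]=f_--f_+$. With $u_{\rm tan}$ the part of $u$ orthogonal to $n$, the jump conditions for a shock are
\begin{equation}\label{RH}
[\rho v]=0,\qquad [p+\rho v^2]=0,\qquad [h+\tfrac12v^2]=0,\qquad [u_{\rm tan}]=0 .
\end{equation}
We set
\[
M=v_-/c_-,\qquad M_+=v_+/c_+,\qquad r=\rho_-/\rho_+ .
\]

\begin{definition}[Regular shock]\label{def:shock}
A $C^3$ hypersurface $\Sh$, transversal to the time slices, is a \emph{regular shock} for $U$ if the following hold near each of its points:
\begin{enumerate}
\item $U$ is $C^3$ up to $\Sh$ on each side and satisfies \eqref{RH};
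\item $0<M<1<M_+$, $r>1$ and $S_->0$;
\item $S=0$ and $\curl u=0$ ahead of $\Sh$;
\item Majda's uniform stability condition \cite{Ma1,BS} holds:
\begin{equation}\label{majda}
(1+\Gr_-)M^2(r-1)<1 .
\end{equation}
\end{enumerate}
The function $\st=S_-$ on $\Sh$ is the \emph{strength} of the shock. The set $\Sh\cap\{t=t_0\}$ is the \emph{front} at time $t_0$.
\end{definition}

For an ideal gas, \eqref{RH} gives $p_--p_+=\rho_-v_-^2(r-1)=\gamma p_-M^2(r-1)$. The left side of \eqref{majda} then equals $1-p_+/p_-$, so \eqref{majda} holds at every strength.

\subsection{The shock speed in terms of the state behind the shock}

\begin{lemma}\label{lem:speed}
Near the states at a point of a regular shock, the conditions \eqref{RH} and $S_+=0$ determine $\rho_+$ and $v_-=\vv(h_-,S_-)$ as smooth functions of $(h_-,S_-)$, and $u_+=u_--(r-1)v_-n$. Moreover,
\begin{equation}\label{q}
\qq:=c_-^2\,\p_h\log\vv=\frac{1-M^2}{M^2(r-1)}-1 .
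\end{equation}
\end{lemma}

\begin{proof}
Let $V=1/\rho$ and $j=\rho_\pm v_\pm$. The first three conditions in \eqref{RH} give
\[
\mathcal H:=[h]-\tfrac12[p](V_-+V_+)=0,\qquad j^2(V_+-V_-)=[p].
\]
Vary the states at fixed $S_\pm$. Then $dh_\pm=V_\pm dp_\pm$, $j^2dV_-=-M^2dp_-$ and $j^2dV_+=-M_+^2dp_+$. Hence
\[
d\mathcal H=-\tfrac12(V_+-V_-)\big((1-M^2)dp_--(M_+^2-1)dp_+\big).
\]
Since $M_+>1$, the implicit function theorem determines $p_+$, and therefore $j$ and $v_-=jV_-$. The formula for $u_+$ follows from $v_+=rv_-$.

Along $\mathcal H=0$ we have
\[
(V_+-V_-)\,d(j^2)=(1-M^2)dp_-+(M_+^2-1)dp_+=2(1-M^2)dp_- .
\]
Now $j^2(V_+-V_-)=\rho_-c_-^2M^2(r-1)$ and $dp_-=c_-^2d\rho_-$. Thus $d\log j=(\qq+1)\,d\log\rho_-$, and $d\log v_-=\qq\, d\log\rho_-=\qq\,dh_-/c_-^2$.
\end{proof}

The backward problem is governed by the polynomial
\begin{equation}\label{poly}
\Pi(\mu)=\mu^2+\Gr_-M\mu+\qq-\Gr_- .
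\end{equation}

\begin{lemma}\label{lem:roots}
Condition \eqref{majda} is equivalent to $\Pi(M)>0$. When it holds, the roots of $\Pi$ can be labelled so that $\Re\mu_1\le0$, and either $\Re\mu_2\le0$ or $\mu_2\in(0,M)$.
\end{lemma}

\begin{proof}
By \eqref{q},
\[
\Pi(M)=(1-M^2)\Big(\frac1{M^2(r-1)}-1-\Gr_-\Big),
\]
which proves the equivalence. The sum of the roots is $-\Gr_-M\le0$. So non-real roots have nonpositive real part, and if the roots are real the smaller one is nonpositive. In the real case, $M$ lies to the right of the vertex of $\Pi$ and $\Pi(M)>0$, so the larger root is less than $M$.
\end{proof}

\section{Regular shock solutions}

\subsection{Definitions}
A $C^3$ function $F$ is a \emph{time function} at a point if $DF>c|\nabla F|$ there. At a point of a shock we require this for both one-sided states. A vector is \emph{future causal} if it is a positive multiple of $(1,\xi)$ with $|\xi-u|\le c$. A time function has positive derivative along such vectors. Throughout, $T>0$ is fixed.

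\begin{definition}[Regular shock solution]\label{def:sol}
A \emph{regular shock solution} is a weak solution $U$ of \eqref{euler} on $(0,T')\times\R^d$, for some $T'>T$, which takes values in a compact set of states with $\rho>0$ and is constant for large $|x|$. We require that there are disjoint sets $\Sh$ and $\Pre$, with $\Sh\cup\Pre$ closed, such that $\Sh$ is a regular shock, $U$ is continuous off $\Sh$, and $U$ is locally Lipschitz off $\Sh\cup\Pre$. The \emph{pre-shock set} $\Pre$ may be empty. At each $P\in\Pre$ we require:
\begin{enumerate}
\item[(P1)] $U(t(P),\cdot)$ is not Lipschitz in any neighborhood of $x(P)$;
\item[(P2)] there are points $P_k\in\Sh$ with $P_k\to P$ such that $(P_k-P)/|P_k-P|$ converges to a future causal vector;
\item[(P3)] there is a time function $f$ at $P$ such that, near $P$, we have $\Pre\subset\{f=0\}$ and $\Sh\subset\{f>0\}$, and
\begin{equation}\label{onesided}
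S=0,\qquad \nabla u+(\nabla u)^{T}\le C\,I\qquad\text{a.e. in }\{f<0\}.
\end{equation}
\end{enumerate}
\end{definition}

These conditions say that the pre-shock set is acoustically spacelike, that the shock issues from it into the future, and that the blowup is a compression. In particular, \eqref{onesided} allows $\nabla u=-m\,n\otimes n+O(1)$ with $m\ge0$ arbitrarily large. No rate of blowup is assumed.

\begin{definition}[Shock development]\label{def:dev}
A regular shock solution is a \emph{shock development} if $\Sh\cup\Pre$ is empty for small $t$ and the following hold. The forward particle paths issuing from $\Sh$ do not meet $\Sh\cup\Pre$ again. Their union $W$, the \emph{wake}, is the set of points off $\Sh$ at which $S\ne0$. Finally, $U$ is $C^3$ in $W$.
\end{definition}

Away from the shock and its wake, only Lipschitz regularity is required. Weak discontinuities such as those found in \cite{BDSV} are therefore allowed.

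Behind a regular shock we define the \emph{thermasy} $\beta$ by
\begin{equation}\label{beta}
D\beta=\theta,\qquad \beta=0\quad\text{on }\Sh .
\end{equation}
Since $v_->0$, the field $D$ is transversal to $\Sh$. So $\beta$ is well defined and $C^3$ up to $\Sh$. For a shock development it is defined in all of $W$.

\begin{definition}[Readable point]\label{def:read}
Use coordinates $(t,y)$ on $\Sh$. A point $P\in\Sh$ is \emph{readable} if either $\nabla_y\st(P)\ne0$, or
\[
\nabla_y\st(P)=0\quad\text{and}\quad \p_t\st(P)\;\nabla^2_y\st(P)[\xi,\xi]<0\quad\text{for some }\xi\in\R^{d-1}.
\]
\end{definition}

This does not depend on the choice of $y$. Among nondegenerate critical points with $\p_t\st\ne0$, it excludes only decaying maxima and growing minima of the strength.

\subsection{Main results}

\begin{theorem}[Backward uniqueness for shock fronts]\label{thm:front}
\leavevmode
\begin{enumerate}
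\item[(a)] Let $U_1,U_2$ be solutions of \eqref{euler} near a point $P$, with regular shocks $\Sh_1,\Sh_2$ through $P$. Suppose that $P$ is readable for $U_1$ and that $U_1=U_2$ on $\{t=t(P)\}$ near $P$. Then $U_1=U_2$ in $\{t\le t(P)\}$ near $P$.
\item[(b)] Let $U_1,U_2$ be regular shock solutions with $U_1(T,\cdot)=U_2(T,\cdot)$. If $\Pre_1=\emptyset$ and every point of $\Sh_1\cap\{t\le T\}$ is readable, then $U_1=U_2$ for $0<t\le T$.
\end{enumerate}
\end{theorem}

A \emph{level path} is a $C^1$ path in $\Sh$ along which $\st$ is constant and $d\st\ne0$.

\begin{theorem}[Backward uniqueness for shock development]\label{thm:dev}
Let $U_1,U_2$ be shock developments with $U_1(T,\cdot)=U_2(T,\cdot)$. In their common wake at time $T$,
\begin{equation}\label{wedge}
\nabla(\beta_2-\beta_1)\wedge\nabla S=0 .
\end{equation}
\begin{enumerate}
\item[(a)] If $\beta_1=\beta_2$ at time $T$, then $U_1=U_2$ for $0<t\le T$.
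\item[(b)] The hypothesis of (a) holds if a dense set of points of $\Sh_1\cap\{t<T\}$ can be joined by level paths to the front at time $T$.
\end{enumerate}
\end{theorem}

\begin{corollary}[A localized shock which gains strength]\label{cor:nascent}
Let $U_1$ be a shock development for which $\Sh_1\cap\{t\le T\}$ has global coordinates
\[
\{(t,y):\ y\in\R^{d-1},\ t_*(y)<t\le T\},
\]
where $t_*$ is continuous and $t_*(y)>T$ for large $|y|$. Suppose that $\p_t\st>0$ and that $\st$ extends continuously by $0$ to $\{t=t_*(y)\}$. Then every shock development which equals $U_1$ at time $T$ equals $U_1$ for $0<t\le T$. In particular, it has the same initial data.
\end{corollary}

The model case is $\st\sim(t-t_*(y))^{3/2}$, which is the law for the entropy jump obtained in \cite{BDSV} in azimuthal symmetry.

\subsection{Outline of the proof}

\noindent{\bf Step 1: reading the wake.} Behind the shock, $u=\nabla\phi+\beta\nabla S$. The vorticity is therefore $\nabla\beta\wedge\nabla S$, and it determines the change of $\beta$ along level sets of $S$. Since $\beta=0$ on the front, $\beta$ is known on every level set that reaches the front. This is the only step which needs $d\ge2$.

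\smallskip
\noindent{\bf Step 2: the missing boundary conditions.} Backward in time, the position of the shock and the sound wave that leaves it on the rear side are both unknown. The equation $\beta=0$ locates the shock. The entropy gives its speed, by Lemma~\ref{lem:speed}. Together they give the boundary condition $|\nabla\beta|=\theta/\vv(h,S)$.

\smallskip
\noindent{\bf Step 3: the energy estimate.} This condition involves $\nabla\beta$, whose transport equation loses a derivative. We integrate the difference of the two potentials along particle paths, and obtain a function $\chi$ which solves a wave equation with a transported source. The boundary condition becomes a second order condition on $\chi$, with symbol $\Pi$. Factoring $\Pi$ and using Lemma~\ref{lem:roots}, we build an energy current whose flux through the shock has a good sign.

\smallskip
\noindent{\bf Step 4: the pre-shock.} The estimate of Step 3 degenerates as the strength tends to zero, but we need no uniformity. The pre-shock set is spacelike, so the shock can be swept by spacelike surfaces which avoid this set. What remains is a continuous flow whose blowup, in reversed time, is a rarefaction. There the relative energy has the right sign.

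\section{The thermasy}

\subsection{The Clebsch representation behind a shock}
Define the spacetime one-form
\[
\alpha=u\cdot dx-\big(h+\tfrac12|u|^2\big)dt .
\]

\begin{lemma}\label{lem:clebsch}
Behind a regular shock, and in the whole wake of a shock development,
\begin{equation}\label{clebsch}
d\alpha=d\beta\wedge dS .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{smooth}, the spatial part of $i_Dd\alpha$ is $Du+\nabla h=\theta\nabla S$. Both $i_Dd\alpha$ and $\theta\,dS$ annihilate $D$, so $i_Dd\alpha=\theta\,dS$. Ahead of the shock $S=0$ and $\curl u=0$, and it follows that $d\alpha=0$ there.

The tangent space of $\Sh$ is spanned by $(1,\sigma n)$ and the vectors $(0,\xi)$ with $\xi\perp n$. On these, $\alpha$ takes the values
\[
\tfrac12\sigma^2-h-\tfrac12v^2-\tfrac12|u_{\rm tan}|^2\qquad\text{and}\qquad u\cdot\xi,
\]
which do not jump, by \eqref{RH}. So the two traces of $\alpha$ have the same pullback to $\Sh$. Consequently the pullback of $d\alpha$ from behind is zero.

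Behind the shock, let $\Xi=d\alpha-d\beta\wedge dS$. This form is closed, and $i_D\Xi=0$ by \eqref{beta}. Its pullback to $\Sh$ vanishes, because $\beta=0$ on $\Sh$. Since $D$ is transversal, $\Xi=0$ at every point of $\Sh$. By Cartan's formula $\Xi$ is invariant under the flow of $D$, so it vanishes along all particle paths issuing from $\Sh$.
\end{proof}

On $\Sh$ we have $\p\beta=|\nabla\beta|(\sigma,-n)$, and so $\theta=D\beta=v_-|\nabla\beta|$. With Lemma~\ref{lem:speed} this gives
\begin{equation}\label{BC}
\p\beta=\frac{\theta}{v_-}(\sigma,-n),\qquad B:=\log|\nabla\beta|-\log\theta+\log\vv(h,S)=0\qquad\text{on }\Sh .
\end{equation}

\subsection{Recovery of the thermasy}
Suppose that $U_1=U_2$ at time $t_0$, either near a point of a regular shock, or everywhere in the case of two developments. The fronts at time $t_0$ then coincide. The spatial part of \eqref{clebsch} expresses $\curl u$ as $\nabla\beta_i\wedge\nabla S$. This proves \eqref{wedge} at time $t_0$.

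Let $\pi$ map a point of $\Sh_1\cap\{t\le t_0\}$ to the position of the same particle at time $t_0$, under the flow of $U_1$. It is a diffeomorphism onto its image. It fixes the front, and $S(t_0,\pi(\cdot))=\st$.

\begin{lemma}\label{lem:read}
Suppose that $Q\in\Sh_1\cap\{t<t_0\}$ is joined to the front at time $t_0$ by a level path. In the local case, suppose that the path stays in a sufficiently small neighborhood. Then $\beta_1=\beta_2$ at $(t_0,\pi(Q))$.
\end{lemma}

\begin{proof}
Stop the path when it first reaches $t=t_0$, and take its image under $\pi$. Along the image, $S$ is constant and $\nabla S\ne0$. By \eqref{wedge}, $\nabla(\beta_2-\beta_1)$ is a multiple of $\nabla S$ there, so $\beta_2-\beta_1$ is constant along the image. The endpoint lies on the front, where $\beta_1=\beta_2=0$.
\end{proof}

\section{Backward uniqueness across the shock}

In this section $F$ is a time function at $Q$ with $F(Q)=0$, and we set
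\[
H=F-|z-Q|^2 .
\]
Then $H$ is also a time function at $Q$. The letters $\kappa$ and $C$ denote positive constants.

\subsection{A weighted divergence lemma}

\begin{lemma}\label{lem:div}
Let $G\subset\{F<0\}$ be an open set with Lipschitz boundary near $Q$ and outward normal $\nu$. Let $J$ be a Lipschitz vector field on $\overline G$, and let $N\ge0$ be a bounded measurable function. Suppose that, near $Q$,
\begin{equation}\label{three}
J\cdot\p H\ge\kappa N^2\ \text{ and }\ \Div J\ge-CN^2\ \text{ in }G,\qquad J\cdot\nu\le0\ \text{ on }\p G .
\end{equation}
Then $N=0$ a.e.\ in $G$ near $Q$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{\lambda H}(H+\varepsilon)_+$. On $\overline G$ this function is supported in $|z-Q|^2\le\varepsilon$. Also $\p\zeta=\zeta'\p H$ with $\zeta'\ge\lambda\zeta$. For small $\varepsilon$,
\[
0\ge\int_{\p G}\zeta J\cdot\nu=\int_G\big(\zeta'J\cdot\p H+\zeta\Div J\big)\ge(\lambda\kappa-C)\int_G\zeta N^2 .
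\]
Take $\lambda>C/\kappa$.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $G$ be as in Lemma~\ref{lem:div}. If two Lipschitz solutions on $\overline G$ agree on $\p G$ near $Q$, then they agree in $G$ near $Q$.
\end{lemma}

\begin{proof}
In the variables $(p,u,S)$, the system \eqref{smooth} has the symmetric form
\[
(\rho c^2)^{-1}Dp+\div u=0,\qquad \rho Du+\nabla p=0,\qquad DS=0 .
\]
Let $A^a$ be its coefficient matrices. Then $A^a\p_aH$ is positive definite because $DH>c|\nabla H|$. The difference $Y$ of the two solutions satisfies $A^a(U_1)\p_aY=O(|Y|)$. Apply Lemma~\ref{lem:div} with $J^a=Y\cdot A^a(U_1)Y$ and $N=|Y|$.
\end{proof}

\subsection{The state and the thermasy determine the past}

\begin{proposition}\label{prop:core}
Let $U_1,U_2$ have regular shocks $\Sh_1,\Sh_2$ through $Q$, and let $F$ be a time function at $Q$ for both solutions. Suppose that on $\{F=0\}$, near $Q$, we have $U_1=U_2$ off the shocks and $\beta_1=\beta_2$ behind the shocks. Then $\Sh_1=\Sh_2$ and $U_1=U_2$ in $\{F\le0\}$ near $Q$.
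\end{proposition}

\begin{proof}
Since $M<1$, both shocks are transversal to $\{F=0\}$. On $\{F=0\}$ the two rear sides coincide, since each is the set where $S>0$. So the one-sided states of $U_1$ and $U_2$ agree at $Q$. By Lemma~\ref{lem:speed}, so do $n$ and $\sigma$. By \eqref{BC}, $\p\beta_1(Q)=\p\beta_2(Q)$.

After a translation, a rotation, a Galilean transformation and a change of units, we may assume that
\[
Q=0,\qquad n=e_1,\qquad u_-=0,\qquad c_-=1,\qquad \sigma=v_-=M\qquad\text{at }Q .
\]
Below, $M,\Gr,\qq,\theta,\mu_1,\mu_2$ denote values at $Q$, on the rear side. We write $o(N)$ for a quantity bounded by $N$ times a function which tends to $0$ as $z\to Q$, and similarly for $o(N^2)$.

By Lemma~\ref{lem:clebsch}, $\alpha_i=d\phi_i+\beta_i\,dS_i$ behind $\Sh_i$, with $\phi_i\in C^3$. Extend $u_i,h_i,S_i,\beta_i,\phi_i$ from behind $\Sh_i$ as $C^3$ functions near $Q$. We work in
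\[
\Omega=\{\beta_1>0,\ \beta_2>0,\ F<0\},
\]
where both extensions are the true solutions. Near $Q$ this is a Lipschitz domain. On its \emph{shock boundary} $\p\Omega\cap\{F<0\}$, the outward normal tends to a positive multiple of $\nu_0=(-M,e_1)$ as $z\to Q$.

\medskip
\noindent{\bf The equations for the difference.}
Write $\delta u=u_2-u_1$, and likewise for the other fields. From now on $D$ and $c$ are those of $U_1$, and $\Box=D^2-c^2\Delta$. Set $\psi=\delta\phi+\beta_1\delta S$. Then
\begin{equation}\label{dalpha}
\delta\alpha=d\psi+\delta\beta\,dS_2-\delta S\,d\beta_1 .
\end{equation}
Take the spatial part of \eqref{dalpha}, and also contract it with $D$. This gives
\begin{equation}\label{duh}
\delta u=\nabla\psi+\delta\beta\nabla S_2-\delta S\nabla\beta_1,\qquad
\delta h=-D\psi-\delta\beta\,DS_2+\theta_1\delta S-\tfrac12|\delta u|^2 .
\end{equation}
Write $\delta\theta=\bar\theta_h\delta h+\bar\theta_S\delta S$ with averaged $C^3$ coefficients, so that $\bar\theta_h(Q)=\Gr\theta$. Subtracting the equations \eqref{smooth} and \eqref{beta} for the two solutions,
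\begin{gather}
D\delta S=-\delta u\cdot\nabla S_2,\qquad D\delta\beta=\bar\theta_h\delta h+\bar\theta_S\delta S-\delta u\cdot\nabla\beta_2,\label{dtrans}\\
D\delta h+c^2\div\delta u=O(|\delta u|+|\delta h|+|\delta S|).\label{dmass}
\end{gather}
On $\overline\Omega\cap\{F=0\}$, the quantities $\delta\alpha$, $\delta\beta$ and $\delta S$ vanish. By \eqref{dalpha}, $\p\psi=0$ there. We choose the additive constant in $\phi_2$ so that also $\psi=0$ there.

\medskip
\noindent{\bf Good unknowns.}
Define $\chi\in C^3$ near $Q$ by
\[
D\chi=\psi,\qquad \chi=0\ \text{ on }\{F=0\},
\]
and set
\begin{equation}\label{good}
\hat S=\delta S+\nabla S_2\cdot\nabla\chi,\qquad
\hat\beta=\delta\beta+\nabla\beta_2\cdot\nabla\chi+\bar\theta_h\psi,\qquad g=\Box\chi .
\end{equation}
Let $\LL$ stand for any linear combination of $\p\chi,\hat\beta,\hat S$ with $C^1$ coefficients. Then $\delta\beta$ and $\delta S$ are of the form $\LL$, and \eqref{duh} reads
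\begin{equation}\label{duh2}
\delta u=\nabla\psi+\LL,\qquad \delta h=-D\psi+\LL-\tfrac12|\delta u|^2 .
\end{equation}
Also $D\nabla\chi=\nabla\psi+\LL$. When we apply $D$ to \eqref{good} and use \eqref{dtrans}, the terms containing $\nabla\psi$ and $D\psi$ cancel. We obtain
\begin{equation}\label{goodtrans}
D\hat S=\LL,\qquad D\hat\beta=\LL-\tfrac12\bar\theta_h|\delta u|^2 .
\end{equation}
Define
\[
\TT=(\chi,\p\chi,\hat\beta,\p\hat\beta,\hat S,\p\hat S,g),\qquad N^2=|\p^2\chi|^2+|\TT|^2 .
\]
Then $|\LL|\le C|\TT|$ and $|\p\LL|+|\delta u|+|\delta h|\le CN$. Since $\p\delta u$ is bounded, $|\delta u|^2$ and its first derivatives are $O(N)$.

Insert \eqref{duh2} into \eqref{dmass}. This gives $\Box\psi=O(N)$. The commutators $[D,\Box]$ and $[\p_\ell,\Box]$ are second order operators with bounded coefficients, so $Dg=\Box\psi+[D,\Box]\chi=O(N)$. We also differentiate \eqref{goodtrans} once. With
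\[
w=\p_1\chi+\mu_2D\chi,\qquad w_\ell=\p_\ell\chi\quad(1\le\ell\le d),
\]
we arrive at the following system in $\Omega$:
\begin{equation}\label{system}
D\TT=O(N),\qquad \Box\psi=O(N),\qquad \Box w=\p_1g+O(N),\qquad \Box w_\ell=\p_\ell g+O(N).
\end{equation}
The function $w$ is complex valued if $\mu_2$ is not real.

On $\overline\Omega\cap\{F=0\}$ we have $\chi=0$, $D\chi=0$ and $\p D\chi=0$. Since $D$ is transversal to this set, $\p\chi=0$ and $\p^2\chi=0$ there. Then $\hat\beta=\hat S=0$ there, and their derivatives vanish by \eqref{goodtrans}. Thus
\begin{equation}\label{final}
N=0\qquad\text{on }\overline\Omega\cap\{F=0\}.
\end{equation}

\medskip
\noindent{\bf The boundary condition.}
Let $B_i$ be the function in \eqref{BC} for $U_i$. It vanishes where $\beta_i=0$, so $|B_i|\le C\beta_i$ behind $\Sh_i$. On the shock boundary, one of $\beta_1,\beta_2$ is zero and the other equals $|\delta\beta|$. Hence $\delta B=O(|\TT|)$ there.

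At $Q$ we have $\nabla\beta_i=-(\theta/M)e_1$ and $\p_h(\log\theta-\log\vv)=\Gr-\qq$. The mean value theorem therefore gives
\[
\delta B=-\frac M\theta\,\p_1\delta\beta-(\Gr-\qq)\,\delta h+O(|\TT|)+o(N).
\]
From \eqref{good} and \eqref{duh2}, using $\delta u(Q)=0$,
\[
\p_1\delta\beta=\frac\theta M\p_1^2\chi-\Gr\theta\,\p_1D\chi+O(|\TT|)+o(N),\qquad \delta h=-D^2\chi+O(|\TT|)+o(N).
\]
On the shock boundary we conclude that
\[
\p_1^2\chi-\Gr M\,\p_1D\chi+(\qq-\Gr)D^2\chi=O(|\TT|)+o(N).
\]
By \eqref{poly}, $\mu_1+\mu_2=-\Gr M$ and $\mu_1\mu_2=\qq-\Gr$. So this is the first of the three relations
\begin{subequations}\label{rel}
\begin{align}
\p_1w+\mu_1Dw&=O(|\TT|)+o(N),\label{rel1}\\
\p_1\psi+\mu_2D\psi&=Dw+O(|\TT|),\label{rel2}\\
Dw_\ell&=\p_\ell\psi+O(|\TT|).\label{rel3}
\end{align}
\end{subequations}
The other two follow by commuting $D$ with $\p_\ell$.

\medskip
\noindent{\bf Energy currents.}
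Let $0\le a<M$. For a complex valued function $\varphi$, write $\bar\varphi$ for its conjugate and define
\begin{align*}
J_a[\varphi]={}&\Big(\tfrac12|D\varphi|^2+\tfrac12c^2|\nabla\varphi|^2+a\Re(D\varphi\,\p_1\bar\varphi)\Big)(1,u_1)\\
&-\Big(0,\ c^2\Re\big((D\bar\varphi+a\p_1\bar\varphi)\nabla\varphi\big)+\tfrac a2\big(|D\varphi|^2-c^2|\nabla\varphi|^2\big)e_1\Big).
\end{align*}
This is the energy current of $\Box$ for the multiplier $D+a\p_1$. It satisfies
\begin{equation}\label{current}
\Div J_a[\varphi]=\Re\big(\Box\varphi\,(D\bar\varphi+a\p_1\bar\varphi)\big)+O(|\p\varphi|^2),\qquad J_a[\varphi]\cdot\p H\ge\kappa|\p\varphi|^2
\end{equation}
near $Q$. The inequality is the usual positivity of the energy for a timelike multiplier and a spacelike surface.

We freeze the coefficients at $Q$ and write $\nabla'=(\p_2,\dots,\p_d)$. Then
\begin{equation}\label{flux}
-J_a[\varphi]\cdot\nu_0=\tfrac{M+a}2\big(|D\varphi|^2+|\p_1\varphi|^2\big)+(1+aM)\Re(D\varphi\,\p_1\bar\varphi)+\tfrac{M-a}2|\nabla'\varphi|^2 .
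\end{equation}
On the subspace $\p_1\varphi+\mu D\varphi=0$, this form equals
\[
\tfrac12\Lambda(a,\mu)|D\varphi|^2+\tfrac{M-a}2|\nabla'\varphi|^2,\qquad \Lambda(a,\mu)=(M+a)(1+|\mu|^2)-2(1+aM)\Re\mu .
\]
If $\Re\mu\le0$, then $\Lambda(a,\mu)>0$ for all $a\ge0$. If $\mu\in(0,M)$, then $\Lambda(M,\mu)=2(M-\mu)(1-M\mu)>0$. By Lemma~\ref{lem:roots} we have $\Lambda(0,\mu_1)>0$, and we can fix $a\in[0,M)$ with $\Lambda(a,\mu_2)>0$. For the multiplier $D$, the form \eqref{flux} is also positive definite on the subspace $D\varphi=0$.

It remains to remove the derivatives of $g$ from \eqref{system}. Set
\[
\tilde J_\ell[\varphi]=J_0[\varphi]-g\Re(D\varphi)\,(0,e_\ell)+g\Re(\p_\ell\varphi)\,(1,u_1).
\]
The divergence of the last two terms is $-\p_\ell g\Re(D\varphi)+O((|g|+|Dg|)|\p\varphi|)$, because the second derivatives of $\varphi$ cancel. By \eqref{system} and \eqref{current}, each of the currents
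\[
\tilde J_\ell[w_\ell],\qquad J_a[\psi],\qquad \tilde J_1[w],\qquad |\TT|^2(1,u_1)
\]
has divergence $O(N^2)$.

A Hermitian form which is positive definite on the kernel of a linear functional $L$ is bounded below by $\kappa|\cdot|^2-C|L(\cdot)|^2$. We apply this to \eqref{flux} with the three relations \eqref{rel}. We also use $\tilde J_\ell[\varphi]-J_0[\varphi]=O(|\TT||\p\varphi|)$. With the outward normal scaled so that $\nu\to\nu_0$, we get on the shock boundary
\begin{align*}
-\tilde J_\ell[w_\ell]\cdot\nu&\ge\kappa|\p w_\ell|^2-C|\p\psi|^2-C|\TT|^2-o(N^2),\\
-J_a[\psi]\cdot\nu&\ge\kappa|\p\psi|^2-C|\p w|^2-C|\TT|^2-o(N^2),\\
-\tilde J_1[w]\cdot\nu&\ge\kappa|\p w|^2-C|\TT|^2-o(N^2),\\
-|\TT|^2(1,u_1)\cdot\nu&\ge M|\TT|^2-o(N^2).
\end{align*}
Now let
\[
J=\sum_{\ell=1}^d\tilde J_\ell[w_\ell]+A_1J_a[\psi]+A_2\tilde J_1[w]+A_3|\TT|^2(1,u_1).
\]
Choose $A_1$ large, then $A_2$ large, then $A_3$ large, and finally shrink the neighborhood of $Q$. Since
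\[
N^2\le C\Big(\sum_\ell|\p w_\ell|^2+|\p\psi|^2+|\TT|^2\Big),
\]
we obtain $-J\cdot\nu\ge\kappa N^2$ on the shock boundary. By \eqref{current} and $DH>0$, we also have $J\cdot\p H\ge\kappa N^2$ in $\Omega$, if $A_3$ is large enough. On $\{F=0\}$ the current vanishes, by \eqref{final}. Thus \eqref{three} holds, and Lemma~\ref{lem:div} gives $N=0$ in $\Omega$ near $Q$.

\medskip
\noindent{\bf Conclusion.}
It follows that $\delta\beta,\delta S,\delta u,\delta h$ vanish on $\overline\Omega$ near $Q$. In particular, $\beta_1=\beta_2=0$ on the shock boundary. So $\Omega$ is open and relatively closed in each of the locally connected wedges $\{\beta_i>0,F<0\}$. It therefore equals both of them near $Q$, and the shocks coincide.

The rear traces agree on the common shock, so the forward traces agree by Lemma~\ref{lem:speed}. We finish by applying Lemma~\ref{lem:lip} to the part of $\{F<0\}$ ahead of the shock.
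\end{proof}

\subsection{Proof of Theorem~\ref{thm:front}(a)}
Let $P=(t_0,0)$ in the coordinates $(t,y)$ on $\Sh_1$. We claim that every $Q\in\Sh_1\cap\{t<t_0\}$ close enough to $P$ is joined to the front at time $t_0$ by a level path in any prescribed neighborhood of $P$.

Suppose first that $\nabla_y\st(P)\neq0$, say $\p_{y_1}\st(P)\ne0$. Keep the other components of $y$ fixed, and solve $\st=\st(Q)$ for $y_1$ as a function of $t\in[t(Q),t_0]$. This is the required path.

In the second case of Definition~\ref{def:read}, we may assume that $\p_t\st(P)>0$, replacing $\st$ by $-\st$ in this argument if necessary. Fix a small $\varepsilon>0$ with $\st(t_0,\varepsilon\xi)<\st(P)$. For $Q$ close to $P$, the level set through $Q$ is a graph $t=\tau(y)$ over $|y|\le2\varepsilon|\xi|$. We have $\tau(y(Q))<t_0$. We also have $\tau(\varepsilon\xi)>t_0$, since $\st(Q)>\st(t_0,\varepsilon\xi)$. So the graph over the segment from $y(Q)$ to $\varepsilon\xi$ reaches $t=t_0$. This proves the claim.

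By Lemma~\ref{lem:read}, $\beta_1=\beta_2$ behind the front at time $t_0$, near $P$. Proposition~\ref{prop:core} with $F=t-t_0$ completes the proof.\qed

\section{Backward uniqueness across the pre-shock}

\subsection{The last time of disagreement}\label{sec:last}
Let $U_1,U_2$ be regular shock solutions which agree at time $T$. Let $K$ be the closure in $(0,T]\times\R^d$ of
\[
\{z\notin\Sh_1\cup\Sh_2:\ 0<t\le T,\ U_1(z)\ne U_2(z)\}.
\]
Suppose that $K\neq\emptyset$. The two solutions equal the same constant for large $|x|$, so $t$ attains a maximum $t_0>0$ on $K$. The solutions agree for $t_0\le t\le T$, at time $t_0$ by continuity.

The state at time $t_0$ determines the front, as its set of discontinuities. By (P1) it also determines the pre-shock points, as the remaining points near which it is not Lipschitz. Hence $\Sh_1$ and $\Sh_2$ have the same slice at time $t_0$, and so do $\Pre_1$ and $\Pre_2$. Lemma~\ref{lem:lip} with $F=t-t_0$ gives
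\begin{equation}\label{Ksing}
\emptyset\ne K\cap\{t=t_0\}\subset\Sh_1\cup\Pre_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:front}(b)]
Here $\Pre_1=\emptyset$, and part (a) shows that no point of the front at time $t_0$ lies in $K$. This contradicts \eqref{Ksing}, so $K=\emptyset$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dev}}
The wakes at time $T$ coincide, since each is the set where $S\ne0$. We proved \eqref{wedge} before Lemma~\ref{lem:read}. Part (b) follows from that lemma and the continuity of $\beta_2-\beta_1$, because $\pi$ maps $\Sh_1\cap\{t<T\}$ onto the wake at time $T$.

We prove (a). Suppose that $K\neq\emptyset$, and let $t_0$ be as in Section~\ref{sec:last}. Integrating $D\beta=\theta$ backward from time $T$, we see that $\beta_1=\beta_2$ in the wake for $t_0\le t\le T$. By Proposition~\ref{prop:core} with $F=t-t_0$, no point of the front at time $t_0$ lies in $K$. Therefore
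\begin{equation}\label{Kpre}
K\cap\{t=t_0\}\subset\Pre_1\cap\Pre_2 .
\end{equation}
Fix a point $P$ of $K\cap\{t=t_0\}$. Let $f_1,f_2$ be the functions given by (P3), and now set
\[
H=t-t_0-|z-P|^2,\qquad Z=\{t\le t_0,\ H\ge-\varepsilon\}.
\]
The set $Z$ lies in the ball of radius $\sqrt\varepsilon$ about $P$. Both solutions are continuous at $P$, with the same value. So for small $\varepsilon$, on a neighborhood of $Z$, (P3) holds and $f_1,f_2,H$ are time functions for both solutions. We shall show that $P\notin K$, which is a contradiction.

\medskip
\noindent{\bf The solutions agree near the shocks.}
We claim that
\begin{equation}\label{claim}
K\cap\{f_i>0,\ H>-\varepsilon\}=\emptyset,\qquad i=1,2 .
\end{equation}
By symmetry it suffices to take $i=1$. If the claim fails, then $\Phi=f_1\,(H+\varepsilon)$ has a positive maximum on the compact set $K\cap Z\cap\{f_1\ge0\}$, attained at some point $Q$. Put $F=\Phi-\Phi(Q)$. Its gradient at $Q$ is a positive combination of $\p f_1$ and $\p H$, so $F$ is a time function at $Q$. Since $f_1(Q)>0$, we have $Q\notin\Pre_1$, and so $t(Q)<t_0$ by \eqref{Kpre}. Near $Q$, the set $\{F>0\}$ is disjoint from $K$.

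We check that $Q\notin\Pre_2$. Otherwise (P2) gives points $P_k\in\Sh_2\cap\{F>0\}$ converging to $Q$. The solutions agree near each $P_k$, so $P_k\in\Sh_1$. It follows that $Q\in\Sh_1$, and so the jump at $P_k$ is bounded away from zero. This contradicts the continuity of $U_2$ at $Q$.

Each regular shock through $Q$ is transversal to $\{F=0\}$, and so it enters $\{F>0\}$. Hence $Q$ lies on both shocks or on neither. If it lies on neither, Lemma~\ref{lem:lip} shows that $Q\notin K$.

Suppose that $Q$ lies on both shocks. Take a point near $Q$, behind the shock and in $\{F>0\}$, and follow its $U_1$-particle path forward to time $t_0$. Both $f_1$ and $H$ increase along the path. So the path stays in $Z\cap\{f_1>0,F>0\}$, and it avoids $K$. It is therefore a particle path in the wake of both solutions, and $\beta_2-\beta_1$ is constant along it. This constant is zero, because $\beta_1=\beta_2$ at time $t_0$. By continuity, the hypotheses of Proposition~\ref{prop:core} hold on $\{F=0\}$ near $Q$. Again $Q\notin K$. Since $Q\in K$ by its choice, \eqref{claim} follows.

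\medskip
\noindent{\bf The solutions agree before the pre-shock.}
From now on we work in $\{t\le t_0,\ H>-\varepsilon\}$. There $\Sh_2\subset\{f_2>0\}$, so \eqref{claim} gives $\Sh_2\subset\Sh_1\subset\{f_1>0\}$. By (P2), and the equality of the slices at time $t_0$, we also have $\Pre_2\subset\{f_1\ge0\}$. Let
\[
G=\{f_1<0,\ t<t_0\}.
\]
Both solutions are locally Lipschitz in $G$ and continuous on $\overline G$. By \eqref{claim} they agree on $\p G$. By (P3), $S_1=0$ on $\overline G$. Every $U_2$-particle path starting in $G$ reaches $\p G$, with $H$ increasing along it. Hence $S_2=0$ in $G$ as well.

Let $\mathcal E(\rho)=\rho e(\rho,0)$. For a function $k$ of $\rho$, write
\[
k(\rho_2|\rho_1)=k(\rho_2)-k(\rho_1)-k'(\rho_1)(\rho_2-\rho_1).
\]
Define
\[
N^2=\tfrac12\rho_2|\delta u|^2+\mathcal E(\rho_2|\rho_1),\qquad J=\big(N^2,\ N^2u_2+(p_2-p_1)\delta u\big).
\]
Since $\mathcal E''=c^2/\rho>0$, the quantity $N^2$ is comparable to $|\delta u|^2+|\delta\rho|^2$. The relative energy identity for Lipschitz isentropic solutions is
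\[
\Div J=-\rho_2\,\delta u\cdot(\delta u\cdot\nabla)u_1-p(\rho_2|\rho_1)\div u_1 .
\]
We have $0\le p(\rho_2|\rho_1)\le CN^2$, because $p$ is convex in $\rho$. So \eqref{onesided} gives $\Div J\ge-CN^2$. Also $J\cdot\p H\ge\frac12N^2$ for small $\varepsilon$, since $\p H(P)=(1,0)$.

The field $J$ need not be Lipschitz up to $\p G$. We therefore repeat the computation of Lemma~\ref{lem:div} on $G\cap\{f_1<-\eta\}$, with $\zeta=e^{\lambda H}(H+\varepsilon/2)_+$. The boundary term on $\{t=t_0\}$ is zero. The boundary term on $\{f_1=-\eta\}$ tends to zero as $\eta\to0$, because $J$ is uniformly continuous on the support of $\zeta$ in $\overline G$ and vanishes on $\p G$. In the limit,
\[
\big(\tfrac\lambda2-C\big)\int_G\zeta N^2\le0 .
\]
Taking $\lambda$ large, we find that $U_1=U_2$ in $G$ near $P$. Together with \eqref{claim} and the agreement for $t\ge t_0$, this shows that $P\notin K$. Hence $K=\emptyset$.\qed

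\subsection{Proof of Corollary~\ref{cor:nascent}}
Fix $Q=(t_1,y_1)\in\Sh_1$ with $t_1<T$. Since $d\ge2$, there is a unit vector $\xi\in\R^{d-1}$. Put $y(\lambda)=y_1+\lambda\xi$. Let $m(\lambda)=\st(T,y(\lambda))$, extended by zero where $t_*(y(\lambda))\ge T$.

The function $m$ is continuous, $m(0)>\st(Q)>0$, and $m=0$ for large $\lambda$. Let $\lambda_1$ be the first positive value with $m(\lambda_1)=\st(Q)$. For $0\le\lambda\le\lambda_1$ there is a unique $\tau(\lambda)\le T$ with $\st(\tau(\lambda),y(\lambda))=\st(Q)$. It is $C^1$ because $\p_t\st>0$. This is a level path from $Q$ to the front at time $T$, so Theorem~\ref{thm:dev} applies.\qed

\section{Examples and the role of the hypotheses}

\subsection{A closed front which is readable everywhere}\label{sec:example}
Take an ideal gas at rest, with $S=0$ and $c=1$, outside the hypersurface
\[
|x|=1+2t+\tfrac12(t+t^2)\,\omega_1,\qquad \omega=x/|x| .
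\]
Its normal speed is $\sigma=2+\frac12(1+2t)\omega_1+O(t^2)$, which exceeds $1$ for small $t$. The conditions \eqref{RH} give analytic data on the rear side, and the hypersurface is non-characteristic for these data. The Cauchy--Kovalevskaya theorem gives an analytic solution near the unit sphere, for small $|t|$.

Extend its values at $t=0$ to smooth data on $\R^d$, without changing them near the sphere, and solve the Cauchy problem for a short time. By finite speed of propagation, the result equals the analytic solution near the sphere. Using it inside the hypersurface, we obtain a regular shock solution with $\Pre=\emptyset$.

The strength is a function of $\sigma$ with positive derivative. For small $t$, its only critical points on the front are a nondegenerate maximum at $\omega=e_1$, where $\p_t\st>0$, and a nondegenerate minimum at $\omega=-e_1$, where $\p_t\st<0$. So every point is readable, and Theorem~\ref{thm:front}(b) applies. Readability on a compact set persists under $C^2$-small changes of the shock and its strength. The theorem therefore applies to all nearby regular shock solutions as well.

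\subsection{Failure of backward uniqueness}

\begin{proposition}\label{prop:fail}
Local backward uniqueness fails in each of the following cases.
\begin{enumerate}
\item[(a)] For a constant planar shock of an ideal gas, within the class of regular shocks.
\item[(b)] For any $C^\infty$ regular shock, if the competing solution need not satisfy condition 3 of Definition~\ref{def:shock}.
\item[(c)] For any $C^\infty$ Lax shock of the potential flow model. In this model $u=\nabla\phi$, the density is given by Bernoulli's law, and the jump conditions are $[\phi]=0$ and $[\rho v]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let the constant states $U_\pm$ be separated by $x_1=\sigma t$, and put $\lambda_-=u_-\cdot e_1+c_-$. Then $\lambda_->\sigma$. We write $u$ for the $e_1$ component of the velocity. Let $k$ be any smooth function with $k=0$ for $x_1\le0$ and $k>0$ for $x_1>0$. Consider the simple wave in which $S$ and $u-2c/(\gamma-1)$ have the same values as in $U_-$, and $u+c$ solves Burgers' equation with data $\lambda_-+k$ at $t=0$. Near the origin it is smooth, and it equals $U_-$ exactly in $\{x_1\le\lambda_-t\}$.

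Define a curve by $X'=u+Mc$ and $X(0)=0$, where $M$ is the rear Mach number of the constant shock. Then $X=\sigma t$ for $t\ge0$, while $X>\lambda_-t$ for small $t<0$. Use the simple wave behind this curve, and define the forward trace by \eqref{RH}. For an ideal gas $[S]$ depends only on $M$, so $S_+=0$.

The curve is spacelike for the forward trace. So the Cauchy problem with this trace as data has a smooth planar solution near the origin. Ahead of the curve this solution equals $U_+$ for $t\ge0$, by finite speed of propagation. We have constructed a regular shock which equals the constant one for $t\ge0$ and differs from it for $t<0$.

(b) Near a point of $\Sh$ at time $t_0$, choose a smooth hypersurface $\Sh'$ which equals $\Sh$ for $t\ge t_0$ and lies strictly behind $\Sh$ for $t<t_0$. Keep the given solution behind $\Sh'$. The forward state is non-characteristic, so the implicit function theorem solves \eqref{RH} for a forward trace on $\Sh'$. This trace is unchanged for $t\ge t_0$. The strict inequalities of Definition~\ref{def:shock} persist near the point, so $\Sh'$ is spacelike for the trace. Solve the Cauchy problem from $\Sh'$ as in (a). The new solution equals the old one for $t\ge t_0$, but it has a different shock for $t<t_0$.

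(c) Proceed as in (b). The condition $[\phi]=0$ prescribes $\phi_+$ on $\Sh'$. The condition $[\rho v]=0$ prescribes its normal derivative, because the derivative of $\rho v$ with respect to $v$ along Bernoulli's law is $\rho_+(1-M_+^2)\ne0$. These are Cauchy data on a spacelike surface for the quasilinear wave equation satisfied by $\phi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS1} L.~Abbrescia, J.~Speck, \emph{The emergence of the singular boundary from the crease in 3D compressible Euler flow}, arXiv:2207.07107.
\bibitem{AS2} L.~Abbrescia, J.~Speck, \emph{The emergence of the Cauchy horizon from the crease for 3D compressible Euler flow}, arXiv:2609.03101.
\bibitem{AK} D.~J.~Allwright, Z.~Kaouri, \emph{Circulation in inviscid gas flows with shocks}, Appl. Math. Lett. 17 (2004), 767--770.
\bibitem{BS} S.~Benzoni-Gavage, D.~Serre, \emph{Multidimensional hyperbolic partial differential equations}, Oxford University Press, 2007.
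\bibitem{BDSV} T.~Buckmaster, T.~D.~Drivas, S.~Shkoller, V.~Vicol, \emph{Simultaneous development of shocks and cusps for 2D Euler with azimuthal symmetry from smooth data}, Ann. PDE 8 (2022); arXiv:2106.02143.
\bibitem{Ch} D.~Christodoulou, \emph{The shock development problem}, EMS Monographs in Mathematics, 2019.
\bibitem{CP} R.~M.~Colombo, V.~Perrollaz, \emph{Initial data identification in conservation laws and Hamilton--Jacobi equations}, arXiv:1903.06448.
\bibitem{CPS} R.~M.~Colombo, V.~Perrollaz, A.~Sylla, \emph{Initial data identification in space dependent conservation laws and Hamilton--Jacobi equations}, arXiv:2304.05092.
\bibitem{Da} C.~M.~Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979).
\bibitem{Ec} C.~Eckart, \emph{Variation principles of hydrodynamics}, Phys. Fluids 3 (1960).
\bibitem{EZ} C.~Esteve, E.~Zuazua, \emph{The inverse problem for Hamilton--Jacobi equations and semiconcave envelopes}, arXiv:2003.06914.
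\bibitem{FK} E.~Feireisl, O.~Kreml, \emph{Uniqueness of rarefaction waves in multidimensional compressible Euler system}, J. Hyperbolic Differ. Equ. 12 (2015).
\bibitem{Go} H.~Gouin, \emph{Compressible fluids: the discontinuity of the vorticity vector on a shock wave in thermodynamical variables}, C. R. Acad. Sci. Paris A 276 (1973); translation in arXiv:0805.0073.
\bibitem{Ha} W.~D.~Hayes, \emph{The vorticity jump across a gasdynamic discontinuity}, J. Fluid Mech. 2 (1957).
\bibitem{He} J.~W.~Herivel, \emph{The derivation of the equations of motion of an ideal fluid by Hamilton's principle}, Proc. Cambridge Philos. Soc. 51 (1955).
\bibitem{Le} M.-P.~Lebaud, \emph{Description de la formation d'un choc dans le $p$-syst\`eme}, J. Math. Pures Appl. 73 (1994).
\bibitem{Ma1} A.~Majda, \emph{The stability of multidimensional shock fronts}, Mem. Amer. Math. Soc. 275 (1983).
\bibitem{Ma2} A.~Majda, \emph{The existence of multidimensional shock fronts}, Mem. Amer. Math. Soc. 281 (1983).
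\bibitem{MT} A.~Majda, E.~Thomann, \emph{Multi-dimensional shock fronts for second order wave equations}, Comm. Partial Differential Equations 12 (1987).
\bibitem{SV} S.~Shkoller, V.~Vicol, \emph{The geometry of maximal development and shock formation for the Euler equations in multiple space dimensions}, Invent. Math. 237 (2024).
\bibitem{Yi} H.~Yin, \emph{Formation and construction of a shock wave for 3-D compressible Euler equations with the spherical initial data}, Nagoya Math. J. 175 (2004).
\end{thebibliography}

\end{document}
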